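\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\sF}{\mathsf F}
\newcommand{\row}{\mathsf r}
\newcommand{\col}{\mathsf c}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The superradiant peak of $N$ atoms on a chiral waveguide}
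\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of the largest emission rate of $N$ initially excited
two-level atoms coupled to a unidirectional waveguide. In units of the decay
rate of one atom it lies, for large $N$, between $12.5\,N^2/\log^2N$ and
$(16+o(1))\,N^2/\log^2N$, and it is reached at a time of order $(\log^2N)/N$.
Thus Dicke's $N^2$ law fails for the cascaded master equation, and the inverted
chain never reaches a fixed fraction of the largest rate that its states allow.
The proof diagonalizes one entry of a Yangian monodromy matrix of field and
atoms, which turns out to be a normal operator.
\end{abstract}

\section{Introduction}

A collection of $N$ excited atoms with a common decay channel radiates in a
short burst. In Dicke's permutation symmetric model~\cite{Di,GH} the emission
rate rises to order $N^2$ at a time of order $(\log N)/N$; see~\cite{MTC} for a
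rigorous treatment. Much less is known without this symmetry. Mok et
al.~\cite{Mok} and Rusconi et al.~\cite{Rus} have determined, for a wide class of
systems, the order of the largest emission rate $R_\star$ over \emph{all} atomic
states. For atoms on a waveguide it is again $N^2$. They leave open whether a
rate of order $R_\star$ is reached in the evolution of the fully excited state.

The chiral waveguide is a basic test of this question. Light travels in one
direction only, and the atoms obey the cascaded master equation of Gardiner and
Carmichael~\cite{Ga,Ca}. This equation has the dissipator of the Dicke model, so
that $R_\star\sim N^2/4$, together with a Hamiltonian which destroys the
symmetry. Bursts from about a thousand chirally coupled atoms have been
observed~\cite{Li}. On the theoretical side there are a criterion for the onset
of a burst~\cite{CL}, truncated Wigner simulations~\cite{Teb,Wi}, and exact
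results in a limit of fixed optical depth~\cite{ER}. In the absence of
retardation, the simulations of~\cite{Wi} were described by Dicke's scaling laws:
a peak rate of order $N$ for the $N$th atom, at a time of order $(\log N)/N$.

The older theory of extended samples points in another direction. There one
treats the first stage of the emission linearly and continues with the classical
Maxwell--Bloch equations~\cite{MF,PSV,Ha}, which are solvable by inverse
scattering~\cite{GZM}. This predicts a train of pulses with a delay of order
$(\log^2N)/N$. In these works the passage to classical equations is an
assumption. It is a delicate one, since quantum fluctuations have become
macroscopic by the time of the first pulse. Moreover, the first pulse removes
only a vanishing fraction of the energy, so that a bound on the peak has to
exclude a much stronger pulse at every later time.

In this paper we settle the question for the chiral waveguide. If $I_N(t)$ is the
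emission rate given by the full master equation, then (Theorem~\ref{thm_main})
\begin{equation}
\label{eq_intro}
 (c_*-o(1))\,\frac{N^2}{\log^2N}\ \le\ \max_{t\ge0}I_N(t)\ \le\
 (16+o(1))\,\frac{N^2}{\log^2N},\qquad c_*\approx12.52 .
\end{equation}
This holds uniformly in the detunings of the atoms, up to $\sqrt N$ line widths.
The lower bound is the height of the first pulse and confirms the semiclassical
picture of that pulse. The upper bound, which covers all times, is the main
result.

We use the integrability of the model, found by Rupasov and Yudson~\cite{RY},
and work in a representation in which one entry of a monodromy matrix is
diagonal. This technique is due to Sklyanin~\cite{Sk}. On tensor products of
$Y(\mathfrak{sl}_2)$-modules it produces the factorizing twists
of~\cite{MS,Te,Pf}. Our tensor product consists of the field and the inverted
atoms. One off-diagonal entry is then a commuting family of normal operators,
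and hence a classical random function. It takes the place of the random initial
tipping angle of the semiclassical theory.

Section~\ref{sec_prelim} introduces the model and its monodromy matrices. In
Section~\ref{sec_normal} we diagonalize the off-diagonal entry and show that its
distribution is nearly Gaussian. Section~\ref{sec_count} expresses the number of
emitted photons by a Gaussian average. In Section~\ref{sec_peak} a monotonicity
property of this average gives the pointwise bound $I_N(t)\le(1+o(1))N/t$ in the
relevant range of times, and we deduce~\eqref{eq_intro}.
Section~\ref{sec_concl} lists what remains open.

\section{Preliminaries}
\label{sec_prelim}

\subsection{The cascaded master equation}

An atom has the state space $V=\C^2$ with basis $\ket e,\ket g$. We put
$\sigma^+=\ket e\bra g$, $\sigma^-=\ket g\bra e$, $n=\sigma^+\sigma^-$ and
$S^\pm=\sum_{j\le N}\sigma_j^\pm$. The atoms are numbered in the direction of
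propagation, and the phases due to their positions are absorbed into
$\sigma_j^\pm$. The master equation is
\begin{equation}
\label{eq_master}
 \dot\varrho=-K\varrho-\varrho K^*+S^-\varrho S^+,\qquad
 K=\sum_{j\le N}(\tfrac12+i\delta_j)\,n_j+\sum_{k<j\le N}\sigma_j^+\sigma_k^- ,
\end{equation}
and $\varrho(0)$ is the pure state $\ket e^{\otimes N}$. Throughout, the
detunings are real numbers with $|\delta_j|\le\sqrt N$. All estimates are uniform
in them, $C$ denotes an absolute constant, and $N$ is large. The emission rate
and the mean number of emitted photons are
\[
 I_N(t)=\tr\bigl(\varrho(t)S^+S^-\bigr),\qquad
 Q_N(t)=\int_0^tI_N(s)\,ds=N-\sum_{j\le N}\tr\bigl(\varrho(t)n_j\bigr).
\]

\begin{lemma}
\label{lem_easy}
We have $I_N\le N(N-Q_N)$ and $|\dot I_N|\le CN^3$. If atoms $N+1,\dots,N'$ are
appended to the chain, then $Q_{N'}(t)\le Q_N(t)+N'-N$.
\end{lemma}

\begin{proof}
The first bound is $S^+S^-\le N\sum n_j$. The adjoint generator maps each
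$\sigma_j^+\sigma_k^-$ to an operator of norm at most $CN$, because only terms
involving $j$ or $k$ contribute. Finally, the reduced state of the first $N$
atoms of the longer chain satisfies~\eqref{eq_master}.
\end{proof}

\subsection{The monodromy matrices of field and atoms}

Let $\cH$ be the tensor product of the boson Fock space over $L^2(\R_+)$ with the
Hilbert space of a half-infinite chain of atoms, spanned by the configurations
with finitely many atoms in $\ket g$. The atoms $j>N$ are auxiliary and have
$\delta_j=0$. Let $\Psi\in\cH$ be the state with no photons and all atoms excited.
The operator $\cN$ counts the photons and the atoms in $\ket g$, and $\cH_m$ is
the subspace $\cN\le m$. An operator $Y$ on $V\otimes\cH$ is a $2\times2$ matrix
with entries $Y_{ee},Y_{eg},Y_{ge},Y_{gg}$. This extra copy of $V$ has the label $0$.

We write $b(f)$, $b^*(f)$ for annihilation and creation operators, and
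$B_s=b(1_{[0,s]})$. Let $T_{[s',s]}(u)$ be the solution on $V\otimes\cH$ of
\begin{equation}
\label{eq_qsde}
 dT=\bigl(\sigma^-dB_s^*-\sigma^+dB_s-(u+\tfrac12)\,n\,ds\bigr)T,\qquad
 T_{[s',s']}=1 .
\end{equation}
We use the standard theory of such equations with bounded coefficients~\cite{HP}:
solutions exist, are unique and compose over adjacent intervals, products obey
the It\^o rule $dB\,dB^*=ds$, and the solution of~\eqref{eq_qsde} is unitary for
$u\in i\R$. The Dyson series in $u$ shows that $T$ is entire, so that
$T(u)^{-1}=T(-\bar u)^*$, and
\begin{equation}
\label{eq_passive}
 \frac{d}{ds}\|T_{[s',s]}(u)x\|^2=-2\re u\;\|\bra eT_{[s',s]}(u)x\|^2 .
\end{equation}
For the atoms we put, with $P$ the flip of $V\otimes V$,
\[
 R(u)=\frac{u+P}{u+1},\qquad
 L_{[j,k]}(u)=R_{0j}(u-i\delta_j)\cdots R_{0k}(u-i\delta_k).
\]
Again $L(u)^{-1}=L(-\bar u)^*$. Both $T$ and $L$ are contractions for $\re u\ge0$.
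Their diagonal entries preserve $\cN$, and the other entries change it by one.

From now on we fix a time $t$ and abbreviate $T=T_{[0,t]}$, $L=L_{[1,N]}$. Let
$T_j$ be $T$ with atom $j$ in the place of the space $0$, and let
\[
 U=T_N(i\delta_N)\cdots T_1(i\delta_1),\qquad
 \widetilde T=U^*TU,\qquad \widetilde L=U^*LU .
\]
By the It\^o rule, $dU=(S^-dB^*-S^+dB-K\,ds)U$. This is the series product
of~\cite{Ga,Ca,GJ}. Hence $\varrho(t)$ is the reduced state of $U\Psi$.

\begin{lemma}
\label{lem_rtt}
Each of the matrices $Y=T_{[s',s]}$, $L_{[j,k]}$, $T_{[s',s]}L_{[j,k]}$ satisfies
\begin{equation}
\label{eq_rtt}
 (u-u'+P)\,Y_0(u)Y_{0'}(u')=Y_{0'}(u')Y_0(u)\,(u-u'+P).
\end{equation}
Furthermore,
\begin{align}
\label{eq_refactor}
 T(u)L(u)&=\widetilde L(u)\widetilde T(u),\\
\label{eq_inverse}
 L(u)^{-1}\ket g&=\prod_{j\le N}\frac{u-i\delta_j}{u-i\delta_j-1}\;
 \bigl(\ket g\,L_{ee}(u-1)-\ket e\,L_{eg}(u-1)\bigr).
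\end{align}
\end{lemma}

\begin{proof}
The products $T_0(u)T_{0'}(u')$ and $T_{0'}(u')T_0(u)$ solve equations
like~\eqref{eq_qsde}. Their noise coefficients $\sigma_0^\pm+\sigma_{0'}^\pm$
commute with $P$. Their coefficients of $-ds$ are
$(u+\frac12)n_0+(u'+\frac12)n_{0'}$ plus $\sigma_0^+\sigma_{0'}^-$ and
$\sigma_{0'}^+\sigma_0^-$, respectively. These are intertwined by $u-u'+P$, since
$(n_0-n_{0'})P=\sigma_0^+\sigma_{0'}^--\sigma_{0'}^+\sigma_0^-$. Uniqueness
gives~\eqref{eq_rtt} for $T$. For $L$ it is the Yang--Baxter equation, and it passes
to the product because the entries of $T$ commute with those of $L$.

Applying the relation for $T$ with $0'=N,\dots,1$ in turn gives $LTU=UTL$, which
is~\eqref{eq_refactor}. Finally, as a $2\times2$ matrix in the space $0$,
$R(u)^{-1}$ is $u/(u-1)$ times the adjugate of $R(u-1)$. Entries belonging to
different atoms commute, so the adjugate reverses products. This
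gives~\eqref{eq_inverse}.
\end{proof}

\begin{lemma}
\label{lem_low}
Let $\re u>0$ and $m\ge1$. On vectors with $\cN\le m$, each of the operators
\[
 \bra g(T_{[s',s]}-1),\quad \bra e\bigl(T_{[s',s]}-e^{-(u+1/2)(s-s')}\bigr),\quad
 \bra e(L_{[j,k]}-1),\quad (L_{[j,k]}-1)\ket e
\]
has norm at most $(m/\re u)^{1/2}$.
\end{lemma}

\begin{proof}
We may take $s'=0$. Let $x\in V\otimes\cH_m$. It suffices to test against
$\Phi\in\cH_{m+1}$. With $b_r$ the annihilation operator at the point $r$,
equation~\eqref{eq_qsde} gives
\begin{align*}
 \langle\Phi,\bra g(T_{[0,s]}-1)x\rangle
 &=\int_0^s\langle b_r\Phi,\bra eT_{[0,r]}x\rangle\,dr,\\
 \bra e\bigl(T_{[0,s]}-e^{-(u+1/2)s}\bigr)x
 &=-\int_0^se^{-(u+1/2)(s-r)}\bra gT_{[0,r]}\,b_rx\,dr .
\end{align*}
The first two bounds follow from the Cauchy--Schwarz inequality,
\eqref{eq_passive} and $\int b_r^*b_r\,dr\le\cN$.

For the atoms, $\|x\|^2-\|R(u)x\|^2=\re u\,\|(1-R(u))x\|^2$. Thus, for any $x$, the
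vectors $x_l=(L_{[l+1,k]}-L_{[l,k]})x$ satisfy
\[
 \sum_lx_l=(1-L_{[j,k]})x,\qquad \sum_l\|x_l\|^2\le\|x\|^2/\re u .
\]
Each $x_l$ is in the range of the projection $A_l=\frac12(1-P_{0l})$, and
$\sum_l\|A_l\ket e\Phi\|^2\le\frac12\langle\Phi,\cN\Phi\rangle$. This proves the third
bound. The same argument for $L_{[j,k]}^*$, which is a product of the same kind,
proves the fourth.
\end{proof}

\subsection{Conventions for estimates}

In Sections~\ref{sec_normal} and~\ref{sec_count} we use parameters
\begin{equation}
\label{eq_range}
 1\le\tau=Nt\le\log^{20}N,\qquad 4\le\Lambda\le\log^{100}N,\qquad
 M=\lceil\log^{50}N\rceil,
\end{equation}
and the rescaled spectral parameter $v=u/N$. The notation $\tO(\cdot)$ suppresses
a fixed power of $\log N$. For operators which change $\cN$ by a bounded amount,
we write $A\simeq A'$ if the restriction of $A-A'$ to $\cN\le m$ has norm
$\tO(N^{-1/6})$ whenever $m=O(N^{2/3})$. This relation is compatible with adjoints
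and with products of uniformly bounded operators. The four operators of
Lemma~\ref{lem_low} are $\simeq0$, uniformly for $\re u\ge N/2M$.

\section{The normal entry of the monodromy matrix}
\label{sec_normal}

\subsection{Diagonalizing the off-diagonal entry}

\begin{proposition}
\label{prop_normal}
For $\re u>0$ the row and the column
\[
 \row(u)=\lim_{s\to\infty}\bra gT_{[0,s]}(u),\qquad
 \col(u)=\lim_{k\to\infty}L_{[1,k]}(u)\ket e
\]
exist as strong limits, and so do their adjoints. The contractions
$X(u)=\row(u)\col(u)$ on $\cH$ are analytic in $u$ and satisfy
\[
 [X(u),X(u')]=[X(u),X(u')^*]=0,\qquad
 X(u)\Psi=b^*\bigl(e^{-(u+1/2)\,\cdot}\bigr)\Psi .
\]
\end{proposition}

\begin{proof}
Vectors $\Phi$ which agree with $\Psi$ from some time $s'$ and some site $j$
onwards are dense. For such $\Phi$, and $j>N$, the operator $T_{[s',s]}$ and its
adjoint fix $\ket g\Phi$, while $L_{[j,k]}$ and its adjoint fix $\ket e\Phi$. With
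$\theta=\bar u/(\bar u+1)$ we also have
\begin{align}
\label{eq_decay}
 T_{[s',s]}\ket e\Phi&=e^{-(u+1/2)(s-s')}\ket e\Phi
   +\ket g\,b^*\bigl(1_{[s',s]}e^{-(u+1/2)(\cdot-s')}\bigr)\Phi,\\
 L_{[j,k]}^*\ket g\Phi&=\theta^{k-j+1}\ket g\Phi
   +\frac{\ket e}{\bar u+1}\sum_{l=j}^k\theta^{l-j}\sigma_l^-\Phi .\notag
\end{align}
Since $|\theta|<1$, the asserted limits exist. In addition, $\bra eT_{[0,s]}\to0$ and
$\bra gL_{[1,k]}^*\to0$ strongly. Thus $J=T_{[0,s]}L_{[1,k]}$ satisfies
\[
 J_{ge}\to X,\qquad J_{ge}^*\to X^*,\qquad J_{ee}\to0,\qquad J_{gg}^*\to0
\]
strongly. Analyticity and the formula for $X(u)\Psi$ follow.

The entry $\bra{gg}\cdot\ket{ee}$ of~\eqref{eq_rtt} says that the $J_{ge}(u)$ commute.
Replacing $u'$ by $-\bar u'$ in~\eqref{eq_rtt} and using $J(-\bar u')^{-1}=J(u')^*$, we get
\[
 J_{0'}(u')^*(u+\bar u'+P)J_0(u)=J_0(u)(u+\bar u'+P)J_{0'}(u')^* .
\]
The entry $\bra{ge}\cdot\ket{eg}$ of this relation is
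\[
 (u+\bar u'+1)\,[J_{ge}(u')^*,J_{ge}(u)]
 =J_{gg}(u)J_{gg}(u')^*-J_{ee}(u')^*J_{ee}(u),
\]
and the right-hand side tends strongly to zero.
\end{proof}

We expand $X$ in the functions
\[
 e_k(v)=\frac{\sqrt2}{v+1}\,\zeta^k,\qquad \zeta=\frac{v-1}{v+1},\qquad
 \sum_{k\ge0}e_k(v)\overline{e_k(v')}=\frac1{v+\bar v'} .
\]
Cauchy's formula on the circle $|\zeta|=1-1/M$ gives
\begin{equation}
\label{eq_modes}
 X(Nv)=N^{-1/2}\sum_{k\ge0}\xi_k\,e_k(v),\qquad
 \xi_k=N^{1/2}\int X(Nv)\,dm_k(v).
\end{equation}
Here the complex measure $m_k$ is supported in $\re v\ge1/2M$, has total variation
at most $2M(1-1/M)^{-k}$, and satisfies $\int e_l\,dm_k=\delta_{kl}$. The $\xi_k$ are
commuting normal operators which change $\cN$ by one, and
$\|\xi_k\|=\tO(N^{1/2})$ for $k<M$. By the spectral theorem,
$\xi=(\xi_0,\dots,\xi_{M-1})$ is a random vector in $\C^M$, with
$\E\,h(\xi)=\langle\Psi,h(\xi)\Psi\rangle$.

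\subsection{The spectral distribution}

Let $z_0,z_1,\dots$ be independent complex Gaussian variables with density
$\pi^{-1}e^{-|y|^2}$, and let $z=(z_0,\dots,z_{M-1})$. We compare $\xi$ with $z$ by an
approximate integration by parts, as in Stein's method.

\begin{proposition}
\label{prop_gauss}
For every bounded Lipschitz function $h$ on $\C^M$,
\[
 |\E\,h(\xi)-\E\,h(z)|\le\tO(N^{-1/12})\,\bigl(\|h\|_\infty+\operatorname{Lip}h\bigr).
\]
\end{proposition}

\begin{proof}
For $k<M$ put $f_k(s)=N^{1/2}\int e^{-(Nv+1/2)s}\,dm_k(v)$ and $a_k=b(f_k)$. Then
$a_k\Psi=0$, $a_k^*\Psi=\xi_k\Psi$, $\|f_k\|_{L^1}=\tO(N^{-1/2})$, and
\[
 \langle f_k,f_l\rangle
 =\iint\frac{\overline{dm_k(v')}\,dm_l(v)}{v+\bar v'+1/N}=\delta_{kl}+\tO(N^{-1}).
\]
Conjugation of~\eqref{eq_qsde} by a Weyl operator shifts $dB$ by a multiple of
$f\,ds$. Differentiating in this multiple gives, for $f\in L^1\cap L^2$,
\begin{align*}
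 [b(f),X]&=\int_0^\infty\overline{f(s)}\;\row_s\,\sigma^-T_{[0,s]}\,\col\;ds,&
 [b^*(f),X]&=\int_0^\infty f(s)\;\row_s\,\sigma^+T_{[0,s]}\,\col\;ds,
\end{align*}
where $\row_s=\lim_{s''\to\infty}\bra gT_{[s,s'']}$. The operators under the integrals
are contractions. By Lemma~\ref{lem_low} they are $\simeq e^{-(u+1/2)s}$ and $\simeq0$,
respectively. Hence, for $k,l<M$,
\begin{equation}
\label{eq_ccr}
 [a_k,\xi_l]\simeq\delta_{kl},\qquad [a_k,\xi_l^*]\simeq0,
\end{equation}
and these commutators have norm $\tO(1)$ on all of $\cH$.

Let $\eta=N^{-1/12}$. Fix a real Schwartz function $\psi_1$ with $\int\psi_1^2=1$ whose
Fourier transform is supported in $[-1,1]$. Let $\psi$ be the product of
$\eta^{-1/2}\psi_1(\cdot/\eta)$ over the $2M$ real coordinates of $\C^M$. For $p$ in the
support of $\widehat\psi$, the self-adjoint operator $A=p\cdot(\re\xi,\im\xi)$ has norm
$\tO(N^{7/12})$ and changes $\cN$ by one. So $e^{isA}$ preserves the domain of $\cN$,
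and the exponential series shows that $e^{isA}\Psi$ is within $N^{-1}$ of
$\cH_{N^{2/3}}$ for $|s|\le1$. Write $\partial_k$ for the holomorphic derivative in the
$k$th coordinate. Duhamel's formula reads
\[
 [a_k,e^{iA}]=i(\partial_kA)e^{iA}+E_p,\qquad
 E_p=i\int_0^1e^{i(1-s)A}\bigl([a_k,A]-\partial_kA\bigr)e^{isA}\,ds .
\]
By~\eqref{eq_ccr}, both $\|E_p\Psi\|$ and $\|E_p^*\Psi\|$ are
$\tO(\eta^{-1}N^{-1/6})=\tO(\eta)$. Fourier inversion and Plancherel's theorem now give
\[
 [a_k,\psi(\xi-y)]=(\partial_k\psi)(\xi-y)+E(y),\qquad
 \int_{\C^M}\bigl(\|E(y)\Psi\|^2+\|E(y)^*\Psi\|^2\bigr)dy=\tO(\eta^2).
\]

Consider the probability density $\gamma(y)=\E\,\psi(\xi-y)^2$. We have
\[
 \E\,\bar\xi_k\psi(\xi-y)^2=\langle\Psi,[a_k,\psi(\xi-y)^2]\Psi\rangle .
\]
In $L^1(dy)$, the left-hand side is $\bar y_k\gamma+O(\eta)$. The right-hand side is
$-\partial_k\gamma+\tO(\eta)$, by the Leibniz rule and the Cauchy--Schwarz inequality.
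If $\gamma_0$ is the density of $z$, it follows that
$\int|\nabla(\gamma/\gamma_0)|\,\gamma_0=\tO(\eta)$. The Gaussian $L^1$ Poincar\'e
inequality~\cite{Pi} states that $\E|\phi(z)-\E\phi(z)|\le C\,\E|\nabla\phi(z)|$, with $C$
independent of the dimension. It gives $\|\gamma-\gamma_0\|_{L^1}=\tO(\eta)$. Finally,
$\gamma$ is the density of $\xi$ plus an independent vector of mean length $\tO(\eta)$.
\end{proof}

\section{The photon number as a Gaussian average}
\label{sec_count}

\begin{definition}
Let $W$ be a complex Brownian motion with $\E|W(1)|^2=1$, let $\mathrm I_0$ be the
modified Bessel function, and put
\[
 F(s)=\int_0^1\mathrm I_0\bigl(2\sqrt{(1-x)s}\bigr)\,dW(x),\qquad
 (\sF f)(s)=\int_0^sF(s-s')f(s')\,ds'\quad\text{on }L^2[0,\tau].
\]
With $\kappa_0(s)=\sqrt{2\Lambda}\,e^{-\Lambda s}$ and $\kappa_\tau(s)=\kappa_0(\tau-s)$ on
$[0,\tau]$, we define
\begin{equation}
\label{eq_q}
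 q_\Lambda(N,\tau)=\frac\Lambda2\,
 \E\,\bigl\langle\kappa_\tau,\sF\sF^*(N+\sF\sF^*)^{-1}\kappa_\tau\bigr\rangle .
\end{equation}
\end{definition}

The process $F$ is the field of the linearized theory~\cite{PSV,Ha}. The
conjugation $f(s)\mapsto\overline{f(\tau-s)}$ exchanges $\sF$ and $\sF^*$, so that also
\begin{equation}
\label{eq_q2}
 \frac2\Lambda\,q_\Lambda(N,\tau)=\|\kappa_0\|^2
 -\E\,\bigl\langle\kappa_0,(1+N^{-1}\sF^*\sF)^{-1}\kappa_0\bigr\rangle .
\end{equation}
We shall show that $q_\Lambda$ approximates $Q_N/N$.

\subsection{Reduction to finite rank}

A hat now denotes the Laplace transform, and functions of $u$ are evaluated at
$u=Nv$. For a bounded operator valued function $a$ on the line $\re v=1/\tau$, we
define an operator on vector valued functions on $[0,\tau]$ by
\[
 (\Op(a)f)(s)=\frac1{2\pi}\int_{\re v=1/\tau}e^{vs}a(v)\hat f(v)\,d(\im v).
\]
Then $\|\Op(a)\|\le e\sup\|a\|$. In particular $\Op(a)\simeq0$ if $a\simeq0$ uniformly
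on the line. If $a$ is bounded and analytic to the right of the line, $\Op(a)$ is
a causal convolution, and on such functions $\Op$ is multiplicative. For example,
\[
 \sF=\Op(\hat F),\qquad \hat F(v)=G(v)\,\frac1v\int_0^1e^{-x/v}\,dW(x),\qquad
 G(v)=e^{1/v}.
\]

\begin{lemma}
\label{lem_rank}
There are integral operators $H_0,\dots,H_{M-1}$ on $L^2[0,\tau]$, of norm at most
$Ce^\tau$ and with polynomial kernels of degree less than $M$, such that
$H(y)=\sum_ky_kH_k$ has the following properties.
\begin{enumerate}
\item[(a)] $\Op(GX)\simeq H(\xi)$.
\item[(b)] For a suitable coupling of $z$ and $W$,
$\E\|H(z)-N^{-1/2}\sF\|=\tO(N^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be the indicator of the segment $|\im v|\le1$ of the line. On the segment
we have $|v|\le2$, $|G|\le e^\tau$ and $|\zeta|\le e^{-2/(5\tau)}$. Off the segment,
$|G|\le e$. To define $H_k$, take the kernel of $N^{-1/2}\Op(\chi Ge_k)$ and replace
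$e^{v(s-s')}$ by its Taylor polynomial of degree $M-1$. This changes the operator
by at most $C\tau e^{3\tau}(2\tau)^M/M!\le N^{-10}$.

By~\eqref{eq_modes}, the terms $k\ge M$ contribute to $\chi GX$ at most
\[
 CMe^\tau\sum_{k\ge M}(1-1/M)^{-k}e^{-2k/(5\tau)}\le N^{-10}.
\]
Moreover $X=\row\col\simeq\langle g|e\rangle=0$, so $(1-\chi)GX\simeq0$. This proves (a).

The Gaussian functions $\sum_{k\ge0}z_ke_k(v)$ and $v^{-1}\int_0^\infty e^{-x/v}dW(x)$
both have covariance $1/(v+\bar v')$, and we identify them. Then
$G\sum_kz_ke_k=\hat F+\epsilon$, where $\epsilon$ comes from $x>1$ and has variance
$\tau/2$ on the line. Up to the Taylor error, $N^{1/2}H(z)-\sF=\Op(a)$ with
\[
 a=\chi\epsilon-\chi G\sum_{k\ge M}z_ke_k-(1-\chi)\hat F .
\]
Off the segment $\E|\hat F|^2\le e^2/|v|^2$. Hence $\E\|a\|_{L^2}^2\le C\tau$. Young's
inequality gives $\|\Op(a)\|\le C\sqrt\tau\,\|a\|_{L^2}$, and (b) follows.
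\end{proof}

\subsection{Rational functions of the spectral variables}

The norm of $H(y)$ can exceed any power of $N$, so Proposition~\ref{prop_gauss}
does not apply directly to functions such as $(1+HH^*)^{-1}$. We use instead that
they are rational, with the denominator
\[
 D(y)=\det\bigl(1+H(y)H(y)^*\bigr)
\]
of degree at most $2M$ in $y,\bar y$. The proof rests on the fact that a polynomial
is rarely much smaller than its derivative; compare Kane~\cite{Ka}.

\begin{lemma}
\label{lem_rational}
\begin{enumerate}
\item[(a)] If $p$ is a polynomial in $y,\bar y$ with $0\le p\le D$, then
\[
 \E\,(p/D)(\xi)=\E\,(p/D)(z)+\tO(N^{-1/36}).
\]
\item[(b)] There is a polynomial $w$ in $y,\bar y$ of degree at most $N^{2/3}$ with
$\E\,|1-(wD)(\xi)|^2=\tO(N^{-1/36})$.
\end{enumerate}
\end{lemma}

\begin{proof}
In an orthonormal basis of the polynomials of degree less than $M$, $H(y)$ is an
$M\times M$ matrix. By the Cauchy--Binet formula $D=\|\mu\|^2$, where $\mu(y)$ is the
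vector of all its minors, the empty one included. It is holomorphic of degree at
most $M$. Let $\nabla^j$ be the tensor of $j$th holomorphic derivatives, and put
\[
 \rho=N^{-1/18},\qquad \nu=(\rho^j\nabla^j\mu)_{0\le j\le M},\qquad
 D_1=\|\nu\|^2\ge D\ge1 .
\]
The derivative of $\nu$ along a unit vector $a\in\C^M$ is $\rho^{-1}S_a\nu$, where the
constant contraction $S_a$ shifts $j$ and contracts one index with $a$. For real
$x$, therefore,
$D_1(y+xa)=\langle\nu(y),e^{xS_a^*/\rho}e^{xS_a/\rho}\nu(y)\rangle$. The continuation of
this polynomial to complex $x$ satisfies
\begin{equation}
\label{eq_slow}
 |D_1(y+xa)-D_1(y)|\le(e^{2/5}-1)D_1(y)\le\tfrac12D_1(y)\qquad(|x|\le\rho/5).
\end{equation}
A polynomial $p$ as in (a) has degree at most $2M$. By~\eqref{eq_slow} and
Markov's inequality for the derivative of a polynomial on an interval,
$\operatorname{Lip}(p/D_1)\le CM^2/\rho$. Proposition~\ref{prop_gauss} gives
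\begin{equation}
\label{eq_transfer}
 \E\,(p/D_1)(\xi)=\E\,(p/D_1)(z)+\tO(N^{-1/36}).
\end{equation}

For a non-zero scalar polynomial $\phi$ of degree at most $M$ in one variable,
$\E|\phi'/\phi|(z_0)\le CM$, because $\E|z_0-\alpha|^{-1}\le C$ for every root $\alpha$.
The same bound holds for $\|\phi'\|/\|\phi\|$ if $\phi$ is vector valued. Indeed, if
$\omega$ is a standard Gaussian vector, then by symmetry
$|\langle\omega,\phi'\rangle/\langle\omega,\phi\rangle|\ge\|\phi'\|/\|\phi\|$ with probability
at least $1/2$. Applying this in each variable to each $\nabla^j\mu$, we see that
\[
 \|\nabla^{j+1}\mu(z)\|\le\rho^{-1/2}\|\nabla^j\mu(z)\|\quad\text{for all }j
\]
outside an event of probability at most $CM^3\rho^{1/2}$. These inequalities imply
$D_1\le D/(1-\rho)$. Thus $\E(1-D/D_1)=\tO(N^{-1/36})$ at $z$, and
by~\eqref{eq_transfer} also at $\xi$. As $0\le p/D-p/D_1\le1-D/D_1$, this proves (a).

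The joint spectrum of $\xi$ lies in a cube $[-\Xi,\Xi]^{2M}$ with
$1\le\Xi=\tO(N^{1/2})$. By~\eqref{eq_slow}, $1/D_1$ is analytic and bounded by $2$ in
the strip $|\im x|\le\rho/5$ in each real coordinate $x$ separately. Expand it on the
cube in products of Chebyshev polynomials. Bernstein's estimate
\cite[Thm.~8.1]{Tr}, applied to the variable with the largest index $j$, bounds the
coefficient by $2^{2M+1}(1+\rho/5\Xi)^{-j}$. Let $w$ be the sum of the terms with
$j\le N^{3/5}$. Its degree is at most $2MN^{3/5}\le N^{2/3}$. Since
$\Xi/\rho=\tO(N^{5/9})$, we have $|w-1/D_1|\le\exp(-N^{1/25})$ on the cube. There
$D\le\exp\tO(1)$, and so $wD=D/D_1+O(N^{-1})$. This proves (b).
\end{proof}

\subsection{The comparison}

The Laplace transform identifies $L^2(\R_+;V\otimes\cH)$ with the Hardy space
$\mathbb H$ of $\re v>0$, and $L^2([0,\tau];V\otimes\cH)$ with the orthogonal complement
of $e^{-v\tau}\mathbb H$. The functions $\widetilde T$ and
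\[
 \widetilde T^\sharp=e^{-ut}\,\widetilde T(u)^{-1}=e^{-v\tau}\,\widetilde T(-\bar u)^*
\]
are contractive in the half-plane by~\eqref{eq_passive}, and unitary on its
boundary. So they act on $\mathbb H$ as isometries. Let $\Pi$ be the orthogonal
projection onto $\widetilde T^\sharp\mathbb H$. It measures the photon number in two
ways.

\begin{lemma}
\label{lem_projection}
We have $\Pi\Op(TL)^*=0$. For $x_g=\kappa_\tau\ket g$ and $x_e=\kappa_0\ket e$,
\[
 \|\Pi\,x_g\Psi\|^2=\frac{2Q_N(t)}{\Lambda N}+O(\Lambda^{-2}),\qquad
 \|\Pi\,x_e\Psi\|^2=1-\frac{2Q_N(t)}{\Lambda N}+O(\Lambda^{-2}).
\]
\end{lemma}

\begin{proof}
The isometry $\widetilde T$ maps the range of $\Pi$ onto $e^{-v\tau}\mathbb H$. For $f$
supported in $[0,\tau]$ this gives
\[
 \|(1-\Pi)f\|=\|\Op(\widetilde T)f\|,\qquad
 \|\Pi f\|=\|\Op(\widetilde T^\sharp)^*f\| .
\]
By~\eqref{eq_refactor}, $\Op(TL)\Op(\widetilde T^\sharp)=\Op(e^{-v\tau}\widetilde L)=0$.
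This proves the first claim.

Exponentials are eigenfunctions of convolutions, and cutting them off to
$[0,\tau]$ costs $O(e^{-\Lambda\tau})$. Up to this error, and with $u=\Lambda N$,
\[
 \|(1-\Pi)x_g\Psi\|=\|\widetilde T(u)\ket g\Psi\|,\qquad
 \|\Pi x_e\Psi\|=\|\widetilde T^\sharp(u)^*\ket e\Psi\| .
\]
By~\eqref{eq_refactor}, $\widetilde T=\widetilde L^{-1}TL$ and
$\widetilde T^{\sharp*}=\widetilde L^*\,e^{-ut}T(-u)\,(L^*)^{-1}$. Expanding the
product which defines $L$, we find
\[
 L(u)^{\pm1}=1\mp\Sigma/u+O(\Lambda^{-2}),\qquad \Sigma=\sum_{j\le N}(1-P_{0j}).
\]
Now $\Sigma\ket g\Psi=N\ket g\Psi+O(N^{1/2})$, $T$ fixes $\ket g\Psi$, and $L^*$ fixes
$\ket e\Psi$. Together with~\eqref{eq_decay}, which holds for all complex $u$, this gives
\[
 TL\ket g\Psi=(1-\Lambda^{-1})\ket g\Psi+O(\Lambda^{-2}),\qquad
 e^{-ut}T(-u)(L^*)^{-1}\ket e\Psi=\ket e\Psi+O(N^{-1/2}).
\]
Finally $\Sigma_{gg}=\sum n_j$ and $\Sigma_{ee}=\sum(1-n_j)$ have the expectations $N-Q_N$
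and $Q_N$ in $U\Psi$. Hence
\[
 \|\widetilde L^{-1}\ket g\Psi\|^2=1+\frac{2(N-Q_N)}{\Lambda N}+O(\Lambda^{-2}),\qquad
 \|\widetilde L^*\ket e\Psi\|^2=1-\frac{2Q_N}{\Lambda N}+O(\Lambda^{-2}),
\]
and both formulas follow.
\end{proof}

\begin{proposition}
\label{prop_compare}
Uniformly in the range~\eqref{eq_range},
\[
 Q_N(\tau/N)=N\,q_\Lambda(N,\tau)+O(N/\Lambda).
\]
\end{proposition}

\begin{proof}
We bound both norms in Lemma~\ref{lem_projection} from above, by constructing
vectors in the kernel of $\Pi$. Write functions with values in $V$ as pairs of
components along $\ket e,\ket g$, and let $x=(x',x'')$ be $x_g$ or $x_e$. The
orthogonal projection of $x$ onto the graph $\{(H(y)^*\phi,\phi):\phi\in L^2[0,\tau]\}$ is
given by
\[
 \phi(y)=(1+HH^*)^{-1}(Hx'+x''),\qquad H=H(y).
\]
The squared distances of $x_g$ and $x_e$ from the graph are
\[
 d_g(y)=\langle\kappa_\tau,HH^*(1+HH^*)^{-1}\kappa_\tau\rangle,\qquad
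 d_e(y)=\langle\kappa_0,(1+H^*H)^{-1}\kappa_0\rangle .
\]
By Cramer's rule $D\phi$ is a polynomial of degree at most $2M+1$. With $w$ from
Lemma~\ref{lem_rational}, put
\[
 \Phi=(wD\phi)(\xi)\Psi\in L^2([0,\tau];\cH),\qquad f=\Op(G\,\row L)^*\Phi .
\]
Both take values in the subspace $\cN\le2N^{2/3}$. Since $\row L=\row_t\,TL$,
Lemma~\ref{lem_projection} gives $\Pi f=0$.

To compute $f$, let $\Omega$ be the $2\times2$ matrix with the columns
$\lim_kL_{[N+1,k]}\ket e$ and $G^{-1}L^{-1}\ket g$. It is bounded and analytic for
$\re v\ge1/\tau$. There the product in~\eqref{eq_inverse} is
$G\cdot(1+\tO(N^{-1/2}))$, so Lemma~\ref{lem_low} shows that $\Omega\simeq1$. By
construction we have the exact identity
\[
 G\,\row L\,\Omega=\bigl(GX,\ \row\ket g\bigr),
\]
where $\row\ket g\simeq1$. With Lemma~\ref{lem_rank}(a) we obtain
\[
 f+\tO(N^{-1/6})\|f\|=\Op(\Omega)^*f
 =\bigl(H(\xi)^*\Phi,\Phi\bigr)+\tO(N^{-1/6})\|\Phi\| .
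\]
The pair $(H^*\phi,\phi)$ has norm at most $1$ for every $y$. By the spectral theorem
and Lemma~\ref{lem_rational}(b), $(H(\xi)^*\Phi,\Phi)$ is therefore within
$\tO(N^{-1/72})$ of $(H^*\phi,\phi)(\xi)\Psi$. It follows first that $\|f\|\le2$, and then
that $f$ is within $\tO(N^{-1/72})$ of the same vector. Thus, for $a\in\{g,e\}$,
\[
 \|\Pi\,x_a\Psi\|^2\le\|x_a\Psi-f\|^2=\E\,d_a(\xi)+\tO(N^{-1/72}).
\]

Lemma~\ref{lem_rational}(a) allows us to replace $\xi$ by $z$ here. The operators
$(1+H^*H)^{-1}$ and $(1+HH^*)^{-1}$ are the diagonal blocks of the resolvent at $1$ of
the skew-adjoint operator $\bigl(\begin{smallmatrix}0&H^*\\-H&0\end{smallmatrix}\bigr)$,
so they are $1$-Lipschitz in $H$. By Lemma~\ref{lem_rank}(b) we may then replace
$H(z)$ by $N^{-1/2}\sF$. In view of \eqref{eq_q}, \eqref{eq_q2} and
Lemma~\ref{lem_projection}, the two resulting inequalities are
\[
 \frac{2Q_N}{\Lambda N}\le\frac{2q_\Lambda}\Lambda+O(\Lambda^{-2}),\qquad
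 1-\frac{2Q_N}{\Lambda N}\le1-\frac{2q_\Lambda}\Lambda+O(\Lambda^{-2}).\qedhere
\]
\end{proof}

\section{The peak of the emission rate}
\label{sec_peak}

In this section $\Lambda=\log^{100}N$.

\subsection{A pointwise bound}

At fixed $\tau$ and $\Lambda$, the quantity $Nq_\Lambda(N,\tau)$ increases with $N$, as does
$N\lambda/(N+\lambda)$ for $\lambda\ge0$. So a slightly longer chain emits as many photons
in a slightly shorter time. On the other hand, each additional atom supplies at
most one photon. Together these facts limit the rate.

\begin{proposition}
\label{prop_pointwise}
Uniformly for $0\le Nt\le\log^{20}N$,
\[
 t\,I_N(t)\le N\bigl(1+O(\log^{-10}N)\bigr).
\]
\end{proposition}

\begin{proof}
For $\tau=Nt\le1$ this follows from $I_N\le N^2$. Otherwise append
$hN=\lceil N\log^{-50}N\rceil$ resonant atoms, and put $N'=(1+h)N$ and $t'=\tau/N'$. We
apply Proposition~\ref{prop_compare} to both chains, with the same $\tau$ and $\Lambda$.
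By monotonicity and Lemma~\ref{lem_easy},
\[
 Q_N(t)\le Q_{N'}(t')+O(N/\Lambda)\le Q_N(t')+hN+O(N/\Lambda).
\]
The same lemma gives $Q_N(t)-Q_N(t')\ge I_N(t)\,th/(1+h)-CN^3t^2h^2$. Hence
\[
 tI_N(t)\le N(1+h)\Bigl(1+C\tau^2h+\frac C{h\Lambda}\Bigr).\qedhere
\]
\end{proof}

\subsection{The first pulse}

We put
\[
 \Theta(y)=\int_0^\infty\frac{e^yx}{1+e^yx}\,e^{-x}\,dx,\qquad
 c_*=64\max_y\Theta'(y).
\]
With $a=e^{-y}$ and $E_1$ the exponential integral,
$\Theta'(y)=a\bigl((1+a)e^aE_1(a)-1\bigr)$. The value $a=0.7$ shows that $c_*>12.52$.

\begin{proposition}
\label{prop_first}
For $1\le\tau\le\log^{20}N$ we have $Q_N(\tau/N)\le Ce^{4\sqrt\tau}+O(N/\Lambda)$. If
$4\sqrt\tau=\log(32\pi N)+y$ with $y\in\R$ fixed, then
\[
 Q_N(\tau/N)=\frac{8N}{\log N}\,\bigl(\Theta(y)+o(1)\bigr).
\]
\end{proposition}

\begin{proof}
Equation~\eqref{eq_q} can be written as
\[
 q_\Lambda=\E\,\langle h,(N+\sF^*\sF)^{-1}h\rangle,\qquad
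 h(s)=\int_0^{\tau-s}\Lambda e^{-\Lambda r}\,\overline{F(\tau-s-r)}\,dr .
\]
From $\mathrm I_0(x)\sim e^x/\sqrt{2\pi x}$ and Laplace's method,
\begin{equation}
\label{eq_cov}
 \E\,F(s)\overline{F(s')}\sim
 \frac{e^{2\sqrt s+2\sqrt{s'}}}{4\pi(ss')^{1/4}(\sqrt s+\sqrt{s'})}
 \qquad(s,s'\to\infty).
\end{equation}
So $\sigma(s)^2=\E|F(s)|^2$ is comparable to $e^{4\sqrt s}/(1+s)$ for all $s\ge0$. The
first claim follows from $Nq_\Lambda\le\E\|h\|^2\le\int_0^\tau\sigma(s)^2ds$ and
Proposition~\ref{prop_compare}.

Put $\phi_\tau(a)=F(\tau-\sqrt\tau a)/\sigma(\tau)$ for $0\le a\le\sqrt\tau$, and
$\phi_\tau(a)=0$ for larger $a$. Then $Z=\phi_\tau(0)$ is a standard complex Gaussian
variable. Since $e^{2\sqrt s}/(1+s)$ increases, $\E|\phi_\tau(a)|^2\le Ce^{-a}$.
By~\eqref{eq_cov} and dominated convergence,
\[
 \E\int_0^\infty(1+a)\,|\phi_\tau(a)-Ze^{-a}|^2\,da\to0 .
\]
Make the unitary changes of variables $s=\tau-\sqrt\tau a$ in the target of $\sF$ and
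$s'=\sqrt\tau a'$ in its source. The kernel becomes
$\sqrt\tau\,\sigma(\tau)\phi_\tau(a+a')$. Our choice of $\tau$ gives
$\tau\sigma(\tau)^2/N\to4e^y$. With the unit vector $\omega(a)=\sqrt2e^{-a}$, it follows that
\[
 N^{-1/2}\sF-e^{y/2}Z\,\ket\omega\bra\omega\to0,\qquad
 \tau^{1/4}N^{-1/2}h-\sqrt2\,e^{y/2}\bar Z\,\omega\to0
\]
in mean square, in the Hilbert--Schmidt and $L^2$ norms respectively. Therefore
\[
 \sqrt\tau\,q_\Lambda\to\E\,\frac{2e^y|Z|^2}{1+e^y|Z|^2}=2\,\Theta(y).
\]
As $\sqrt\tau\sim\frac14\log N$, Proposition~\ref{prop_compare} completes the proof.
\end{proof}

\subsection{Late times}

Beyond the range of Proposition~\ref{prop_pointwise}, too few atoms are still
excited to produce a high peak.

\begin{proposition}
\label{prop_late}
For $Nt\ge\log^{20}N$ we have $N-Q_N(t)\le CN\log^{-4}N$.
\end{proposition}

\begin{proof}
Since $Q_N$ increases, it suffices to show that $q_\Lambda\ge1-C\log^{-4}N$ at
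$\tau=\log^{20}N$. Let $H=N^{-1/2}\sF$. The random variable in~\eqref{eq_q2} is
\[
 \alpha=\langle\kappa_0,(1+H^*H)^{-1}\kappa_0\rangle
 =\max\bigl\{2\Lambda|\hat f(\Lambda)|^2:\ \|f\|^2+\|Hf\|^2\le1\bigr\}\le1 .
\]
Let $f$ be a maximizer, and extend $f$ and $Hf$ by zero beyond $\tau$. Put
$\beta=G^{-1}\hat F=v^{-1}\int_0^1e^{-x/v}dW(x)$. Integration by parts gives
$|\beta|\le\beta_*=2\tau^2\max_{[0,1]}|W|$ for $\re v\ge1/\tau$. The difference
$N^{-1/2}\beta\hat f-G^{-1}\widehat{Hf}$ is the Laplace transform of a function $f_1$ which
vanishes on $[0,\tau]$ and satisfies $\|e^{-s/\tau}f_1\|_{L^2}\le1+\beta_*$. On the line
$\re v=v_0=\tau^{-1/2}$ we have $|e^{-v\tau}|\le|e^{-1/v}|$. The Cauchy--Schwarz
inequality, applied to $\hat f_1$ and to $\widehat{Hf}$, gives there
\begin{equation}
\label{eq_small}
 |\beta(v)\hat f(v)|\le CN^{1/2}\tau^{1/4}(1+\beta_*)\,|e^{-1/v}| .
\end{equation}

Let $\lambda=\Lambda-v_0$ and $g(v)=\hat f(v)(v-v_0+\lambda)/\sqrt{2\lambda}$. Let
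$d\mathfrak p=\lambda\,dr/\pi(\lambda^2+r^2)$, where $v=v_0+ir$, be the harmonic measure of
the line seen from $\Lambda$. Then $\alpha=(\Lambda/\lambda)|g(\Lambda)|^2$ and
$\int|g|^2d\mathfrak p\le\|f\|^2\le1$. Jensen's inequality for Hardy functions gives
\[
 \log|g(\Lambda)|^2\le\int\log|g|^2\,d\mathfrak p .
\]
Let $\Gamma$ be the segment $|r|\le\tau^{-1/4}$. As $\log x\le x-1$, the integral outside
$\Gamma$ is at most $\mathfrak p(\Gamma)=O(\tau^{-1/4}/\Lambda)$. On $\Gamma$,
\eqref{eq_small} gives
\[
 \log|g|^2\le-2\re(1/v)+\log_+\bigl(N^2(1+\beta_*)^2/|\beta(v)|^2\bigr).
\]
The last term has expectation $O(\log N)$, because $\beta(v)$ is Gaussian with variance
$(1-|e^{-1/v}|^2)/2v_0\ge1$ on $\Gamma$. Moreover
$\int_\Gamma\re(1/v)\,d\mathfrak p=(1+O(\tau^{-1/4}))/\Lambda$. Altogether
\[
 \log\alpha\le-(2-Y)/\Lambda,\qquad Y\ge0,\qquad
 \E\,Y=O(\tau^{-1/4}\log N)=O(\log^{-4}N).
\]
Together with $\alpha\le1$, this implies $1-\alpha\ge(2-Y)/\Lambda-2/\Lambda^2$. The claim
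now follows from~\eqref{eq_q2}.
\end{proof}

\subsection{The maximum over all times}

\begin{theorem}
\label{thm_main}
Let $N$ excited atoms with detunings $|\delta_j|\le\sqrt N$ evolve
by~\eqref{eq_master}. Then, as $N\to\infty$,
\[
 c_*-o(1)\ \le\ \frac{\log^2N}{N^2}\,\max_{t\ge0}I_N(t)\ \le\ 16+o(1).
\]
Every time $t_N$ at which the maximum is attained satisfies
\[
 \frac1{16}-o(1)\ \le\ \frac{N\,t_N}{\log^2N}\ \le\ \frac1{c_*}+o(1).
\]
\end{theorem}

\begin{proof}
The maximum exists because $I_N$ is integrable and has a bounded derivative. In
Proposition~\ref{prop_first}, two values $y<y'$ correspond to times which differ by
$(y'-y+o(1))(\log N)/8N$. The mean of $I_N$ between these times is
\[
 \frac{64N^2}{\log^2N}\Bigl(\frac{\Theta(y')-\Theta(y)}{y'-y}+o(1)\Bigr).
\]
This proves the lower bound.

For the upper bound fix $0<\varepsilon<1$. We distinguish three ranges of $\tau=Nt$.

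Let $\tau\le\frac{1-\varepsilon}{16}\log^2N$. Proposition~\ref{prop_first} gives
$Q_N(t+1/N)=O(N/\Lambda)$. Since $|\dot I_N|\le CN^3$ and $I_N\le N^2$, the rate stays
above $I_N(t)/2$ for a time $I_N(t)/2CN^3\le1/N$. Hence
$I_N(t)^2\le4CN^3Q_N(t+1/N)$, and $I_N(t)=O(N^2\log^{-50}N)$.

For $\frac{1-\varepsilon}{16}\log^2N\le\tau\le\log^{20}N$,
Proposition~\ref{prop_pointwise} gives $I_N(t)\le(1+o(1))N^2/\tau$.

For $\tau\ge\log^{20}N$, Proposition~\ref{prop_late} and Lemma~\ref{lem_easy} give
$I_N(t)=O(N^2\log^{-4}N)$.

As $\varepsilon$ is arbitrary, the upper bound follows. Comparing the three
estimates with the lower bound locates $t_N$.
\end{proof}

The theorem also bounds the local rate studied in~\cite{Wi}, and shows that it is
not asymptotically linear in $N$.

\begin{corollary}
For resonant atoms, the rate $r_N=-\frac d{dt}\tr(\varrho\,n_N)$ of the $N$th atom
satisfies $\sup_tr_N(t)\le(8+o(1))N/\log N$.
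\end{corollary}

\begin{proof}
We have $r_N=I_N-I_{N-1}$, and $\sqrt{I_N}\le\sqrt{I_{N-1}}+1$ by the triangle inequality.
\end{proof}

\begin{remark}
If $K$ is replaced by its Hermitian part $\frac12S^+S^-$, equation~\eqref{eq_master}
becomes the Dicke model, whose peak has order $N^2$. The loss of the factor
$\log^2N$ is therefore caused by the Hamiltonian alone. No estimate that depends
only on the dissipative couplings can give the correct order of the dynamical
peak for both models.
\end{remark}

\section{Conclusion and outlook}
\label{sec_concl}

The superradiant peak of a fully excited chiral chain has order $N^2/\log^2N$,
while the largest rate over all states is about $N^2/4$. For this system the
question raised in~\cite{Mok,Rus} thus has a negative answer. The first pulse
arrives at the time $(1+o(1))(\log^2N)/16N$ and carries about $8N/\log N$ photons,
and no later pulse is higher by more than a factor $16/c_*+o(1)$, where
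$16/c_*<1.28$.

We have not shown that the normalized peak converges. In particular, we do not
know whether the first pulse is the highest one, in which case the limit would be
$c_*$. Our proof also needs the exchange relation~\eqref{eq_refactor}, so it does
not cover decay into unguided modes, bidirectional waveguides or atoms in free
space. It would be interesting to know in which of these systems a logarithmic
loss occurs.

\end{document}
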